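\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean curvature flow without singularities: a short proof]
{Mean curvature flow without singularities:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\'aez and Schn\"urer showed that a proper graph over an open subset of
Euclidean space has a smooth evolution by mean curvature for all time,
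and that the domains of the graphs follow the level set flow. We give
short proofs of both results. Existence follows from the estimate
$\sqrt{1+|Du|^2}\le e^{u^2/t}$, which holds for $0<t\le1$ for every
entire solution $u\ge1$. The argument needs no boundary value problem
and no cut-off function, and the initial value only has to be
continuous. The result on the domains is obtained for every solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Results}
We first state the existence theorem in the case of a bounded domain.
Write $N=n+1$, and let $\Omega_t=\{x:(x,t)\in\Omega\}$ denote the time
slices of a set $\Omega\subset\R^N\times[0,\infty)$. The graph of a
function $u$ moves by mean curvature if
\begin{equation}\label{mcf}\tag{MCF}
  \dot u=\sqrt{1+|Du|^2}\,
  \divergence\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)
  =\left(\delta^{ij}-\frac{u_iu_j}{1+|Du|^2}\right)u_{ij}.
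\end{equation}

\begin{theorem}[Existence on bounded domains]\label{intro exist}
Suppose that $A\subset\R^N$ is open and bounded, and that
$u_0\colon A\to\R$ is continuous and tends to $\infty$ at $\partial A$.
Then there are a relatively open set $\Omega\subset\R^N\times[0,\infty)$
with $\Omega_0=A$ and a continuous function $u\colon\Omega\to\R$ with
$u(\cdot,0)=u_0$, which is a smooth solution of \eqref{mcf} for $t>0$
and tends to $\infty$ at the relative boundary of $\Omega$.
\end{theorem}

The domains form a weak mean curvature flow in one dimension less.

\begin{theorem}[Weak flow]\label{intro weak}
Let $(\Omega,u)$ be a singularity resolving solution in the sense of
Definition \ref{def sol}, and let $\D_t$ be the open set into which the
level set flow moves $\Omega_0$. If this flow does not fatten, then
$\Omega_t$ and $\D_t$ have the same measure theoretic boundary for all
$t\ge0$.
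\end{theorem}

The full statements, for arbitrary open sets, are Theorems \ref{exist}
and \ref{level}. They contain the two main results of M.~S\'aez and
O.~Schn\"urer \cite[Theorems 8.2 and 9.1]{SS}. In that paper $u_0$ is
locally Lipschitz, and the weak flow theorem is proved for the solution
constructed there.

\subsection*{Illustrations}
Let $A$ be the unit ball and $n\ge1$. Then $\Omega_t$ is the ball of
radius $\sqrt{1-2nt}$, and the whole graph escapes to infinity at time
$\frac1{2n}$. The function $w=e^{-u^3}$, continued by zero outside
$\Omega$, behaves much more tamely: it is a Lipschitz bump which sinks
to zero. Likewise, when a neck of $\Omega_t$ pinches off or a hole
closes, all that changes is the positivity set of the continuous
function $w$. We will construct $w$ and read off $\Omega$ and $u$
afterwards.

\subsection*{Strategy of proof}
One application of the maximum principle shows that every entire
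solution $u\ge1$ satisfies
\[
  \sqrt{1+|Du|^2}\le e^{u^2/t}\qquad\text{for }0<t\le1.
\]
The initial value does not enter, and neither does the size of $u$ at
other points. Hence the functions $w=e^{-u^3}$, for all such solutions
at once, are uniformly Lipschitz in space away from $t=0$. We then
compare $w$ with paraboloids. This one comparison gives continuity in
time, the initial values and properness. So we may approximate
$e^{-u_0^3}$ uniformly, with no control on derivatives, and apply the
usual Arzel\`a--Ascoli theorem.

For the weak flow theorem we note that a truncation of $u(x,t)-z$ solves
the level set equation in the variables $(x,z)$. Its vertical translates
decrease to the indicator function of the complement of $\Omega$. Two
applications of the comparison principle finish the proof.

The results that we quote are listed in Appendix \ref{known}. The two
used for existence concern only solutions with bounded gradient, for
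which \eqref{mcf} is uniformly parabolic. No result of \cite{SS} is
used.

\subsection*{Literature}
Entire graphs were studied by K.~Ecker and G.~Huisken \cite{EH89,EH91}
and, for continuous data, by T.~Colding and W.~Minicozzi \cite{CM} and
J.~Clutterbuck \cite{Cl}. The existence proof in \cite{SS} starts from a
three-parameter family of Dirichlet problems. It estimates the gradient,
the curvature and all derivatives of the curvature with the height as a
cut-off function. It then proves a H\"older estimate with spheres as
barriers and a variant of the Arzel\`a--Ascoli theorem, and passes to
the limit twice.

The shortest earlier proof known to us is due to W.~Maurer
\cite[Section 2]{Ma}. His theorem is more general in other directions,
since it admits Dirichlet boundaries and data that are not proper or not
bounded below. He solves Dirichlet problems and quotes both the
localized gradient estimates of \cite{EH91}, which depend on the initial
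gradient, and the H\"older estimate of \cite{SS}. He then composes the
solutions with a homeomorphism onto a bounded interval. We adopt this
last device and, as he does, use interior regularity for the higher
derivatives. The Dirichlet problems, the localization and the control of
the initial gradient are no longer needed, and the two quoted estimates
are replaced by Theorem \ref{gradient} and Lemma \ref{paraboloid}, each
proved in a few lines.

The weight $e^{-u^2/t}$ and the normalization $u\ge1$ come from
\cite{CM}. There, following N.~Korevaar \cite{Ko}, the weight is
multiplied by a spatial cut-off function in order to bound the gradient
by the supremum of $|u|$ over a ball. Related estimates appear in
\cite{Cl}. Our observation is that for entire solutions the cut-off can
be dropped, and that the resulting pointwise bound is the only
nonstandard estimate the existence theorem requires. Deriving continuity
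in time from continuity in space by quadratic barriers is classical, see
B.~Gilding \cite{Gil}.

In Section \ref{sec level}, the idea of translating the graph vertically
is taken from \cite{SS}. The use of indicator functions as viscosity
subsolutions follows G.~Barles, H.~M.~Soner and P.~Souganidis
\cite{BSS}. Maurer \cite{Ma} showed that the domains of any solution
obey an avoidance principle, and that solutions need not be unique. For
uniqueness under additional hypotheses see P.~Daskalopoulos and
M.~S\'aez \cite{DS}.

\subsection*{Organization of the paper}
Section \ref{sec def} recalls the notion of solution, and Section
\ref{sec evol} provides the evolution equations. The estimates in space
and in time are proved in Sections \ref{sec est} and \ref{sec time}.
Existence follows in Section \ref{sec exist}. Section \ref{sec level},
on the level set flow, depends only on Section \ref{sec def} and the
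appendix.

\subsection*{Open problems}
We have not addressed the following questions.
\begin{enumerate}
\item What is the best constant $c$ in a gradient bound of order
  $e^{cu^2/t}$?
\item Which other normal velocities admit a gradient bound in terms of
  height and time alone?
\end{enumerate}

\section{Definition of a solution}\label{sec def}

The following notions are those of \cite[Definition 2.1]{SS}.

\begin{definition}\label{def sol}
Let $A\subset\R^N$ be open and let $\Omega\subset\R^N\times[0,\infty)$
be relatively open.
\begin{enumerate}[(i)]
\item A continuous function $u_0\colon A\to\R$ is \emph{maximal} if it
  is bounded below and $\{u_0\le a\}$ is compact for every $a\in\R$.
\item A continuous function $u\colon\Omega\to\R$ is \emph{maximal} if it
  is bounded below and $\{u\le a,\ t\le T\}$ is compact for all $a\in\R$
  and $T>0$.
\item The pair $(\Omega,u)$ is a \emph{singularity resolving solution}
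  with initial value $u_0$ if $\Omega_0=A$, $u(\cdot,0)=u_0$, $u$ is
  continuous and maximal, and for $t>0$ it is of class $C^{2;1}$ and
  solves \eqref{mcf}.
\end{enumerate}
\end{definition}

\begin{remark}\label{extension}
If a maximal function is extended by $\infty$, the sets $\{u<a\}$ are
open and the sets $\{u\le a\}$ are closed. So the extension is a
continuous map to $(-\infty,\infty]$. In particular, $u\to\infty$ at the
relative boundary of its domain. The function $u_0$ in Theorem
\ref{intro exist} is maximal, because its sublevel sets are closed and
bounded.
\end{remark}

\section{Evolution equations and the maximum principle}\label{sec evol}

Let $u$ be a smooth solution of \eqref{mcf} on $\R^N\times[0,\infty)$.
Indices $i,j,k,l$ on a function denote partial derivatives, and repeated
indices are summed. Set
\[
  \omega=\frac1{\sqrt{1+|Du|^2}},\qquad
  g^{ij}=\delta^{ij}-\omega^2u_iu_j,\qquad
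  L=\partial_t-g^{ij}\partial_i\partial_j .
\]
Then $Lu=0$ and $g^{ij}u_iu_j=1-\omega^2$, and the eigenvalues of
$(g^{ij})$ lie in $(0,1]$. The next two lemmas are standard.

\begin{lemma}\label{evol}
For every smooth function $\Psi$ of two variables and every $y\in\R^N$,
\[
  L\big(\Psi(u,t)\big)=\Psi_t-(1-\omega^2)\Psi_{uu},\qquad
  L|x-y|^2\ge-2N,\qquad L\omega\ge0 .
\]
\end{lemma}

\begin{proof}
The first two statements follow from the chain rule. For the third, we
use $\omega_j=-\omega^3u_ku_{kj}$. Differentiating \eqref{mcf} gives
$Lu_k=(\partial_kg^{ij})u_{ij}=2\omega^{-1}g^{ij}\omega_iu_{jk}$. Hence
\begin{align*}
  L\omega&=-\omega^3u_k\,Lu_k
   +\left(\omega^3g^{kl}-2\omega^5u_ku_l\right)g^{ij}u_{ki}u_{lj}\\
  &=2\omega^{-1}g^{ij}\omega_i\omega_j
   +\omega^3g^{kl}g^{ij}u_{ki}u_{lj}
   -2\omega^{-1}g^{ij}\omega_i\omega_j\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Maximum principle]\label{mp}
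Let $\varphi$ be continuous and bounded below on $\R^N\times[s,T]$, and
smooth for $t>s$. Suppose that $\varphi(\cdot,s)\ge0$ and that
$L\varphi\ge0$ wherever $\varphi<0$. Then $\varphi\ge0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function
$\tilde\varphi=\varphi+\eps\left(|x|^2+(2N+1)(t-s)\right)$ attains a
negative minimum. At that point $t>s$ and $L\tilde\varphi\le0$. But
there we also have $\varphi<0$, and therefore $L\tilde\varphi\ge\eps$.
\end{proof}

\section{A priori estimates}\label{sec est}

\begin{assumption}\label{ass}
In this section and the next, $u$ is a smooth solution of \eqref{mcf} on
$\R^N\times[0,\infty)$ with $u\ge1$, and $w=e^{-u^3}$.
\end{assumption}

\begin{theorem}[$C^1$-estimate]\label{gradient}
At every point with $t>0$,
\begin{equation}\label{grad eq}
  \sqrt{1+|Du|^2}\le\exp\left(\frac{u^2}{\min\{t,1\}}\right).
\end{equation}
\end{theorem}

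\begin{proof}
By a translation in time it suffices to consider $t\le1$. The function
$\psi=e^{-u^2/t}$ satisfies $0<\psi\le e^{-1/t}\le e^{-1}$, so it
extends continuously by $0$ to $t=0$. Thus $\omega-\psi$ is bounded, and
it is positive at $t=0$. Wherever $\omega<\psi$, we have
$1-\omega^2\ge\frac12$. Since $t\le1\le u^2$, Lemma \ref{evol} gives at
such points
\[
  \frac{L\psi}{\psi}
  =\frac{u^2}{t^2}-(1-\omega^2)\,\frac{4u^2-2t}{t^2}
  \le\frac{u^2}{t^2}-\frac12\cdot\frac{2u^2}{t^2}=0,
\]
and hence $L(\omega-\psi)\ge0$. Lemma \ref{mp} yields $\omega\ge\psi$,
which is \eqref{grad eq}.
\end{proof}

\begin{corollary}\label{w cor}
We have $-5\le Lw\le0$. For each $\tau\in(0,1]$ there is a constant
$C_\tau$, depending only on $\tau$, such that $|Dw|\le C_\tau$ for
$t\ge\tau$.
\end{corollary}

\begin{proof}
Lemma \ref{evol} gives $Lw=-(1-\omega^2)(9u^4-6u)e^{-u^3}$. As $u\ge1$,
\[
  0\le(9u^4-6u)e^{-u^3}\le9u^6e^{-u^3}\le36e^{-2}<5 .
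\]
For $t\ge\tau$, \eqref{grad eq} implies
$|Dw|\le\sup_{a\ge1}3a^2e^{a^2/\tau-a^3}=:C_\tau<\infty$.
\end{proof}

\section{H\"older estimates in time}\label{sec time}

\begin{lemma}[Comparison with paraboloids]\label{paraboloid}
Let $y\in\R^N$, $c\in\R$, $K\ge0$ and $t\ge s\ge0$.
\begin{enumerate}[(i)]
\item If $w(x,s)\le c+K|x-y|^2$ for all $x$, then
  $w(y,t)\le c+2NK(t-s)$.
\item If $w(x,s)\ge c-K|x-y|^2$ for all $x$, then
  $w(y,t)\ge c-(2NK+5)(t-s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P=K|x-y|^2+2NK(t-s)$ satisfies $LP\ge0$. Since
$-5\le Lw\le0$, Lemma \ref{mp} applies to $c+P-w$ in case (i) and to
$w-c+P+5(t-s)$ in case (ii). Evaluate at $x=y$.
\end{proof}

\begin{corollary}\label{hoelder}
For $\tau\in(0,1]$, $t>s\ge\tau$ and $y\in\R^N$,
\[
  |w(y,t)-w(y,s)|\le(2N+1)C_\tau\sqrt{t-s}+5(t-s).
\]
\end{corollary}

\begin{proof}
Put $r=\sqrt{t-s}$. Then
$|w(x,s)-w(y,s)|\le C_\tau|x-y|\le C_\tau r+\frac{C_\tau}r|x-y|^2$.
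Apply Lemma \ref{paraboloid} with $c=w(y,s)\pm C_\tau r$ and
$K=C_\tau/r$.
\end{proof}

\section{Existence}\label{sec exist}

\begin{theorem}[Existence]\label{exist}
For every open set $A\subset\R^N$ and every continuous maximal function
$u_0\colon A\to\R$ there is a singularity resolving solution
$(\Omega,u)$ with initial value $u_0$. It is smooth for $t>0$.
\end{theorem}

\begin{proof}
After adding a constant we may assume $u_0\ge1$. Let $w_0=e^{-u_0^3}$ in
$A$ and $w_0=0$ elsewhere. By maximality, $w_0\colon\R^N\to[0,e^{-1}]$
is continuous and tends to $0$ at infinity.

\smallskip
\emph{Approximation.}
Mollifying $\max\{w_0,\frac1k\}$ for $k\ge3$, we obtain smooth functions
$w_0^{(k)}\colon\R^N\to(0,e^{-1}]$, each constant outside a compact set,
with $\delta_k:=\sup|w^{(k)}_0-w_0|\to0$. Let $u^{(k)}$ be the bounded
solution with initial value $(-\log w_0^{(k)})^{1/3}\ge1$ given by
Theorem \ref{bounded}. Lemma \ref{mp} shows that $u^{(k)}\ge1$, so
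Assumption \ref{ass} holds.

By Corollaries \ref{w cor} and \ref{hoelder}, the functions
$w^{(k)}=\exp(-(u^{(k)})^3)$ are equicontinuous on
$\R^N\times[\tau,\infty)$ for every $\tau>0$. A subsequence therefore
converges locally uniformly on $\R^N\times(0,\infty)$ to a continuous
function $w$ with values in $[0,e^{-1}]$. We set $w(\cdot,0)=w_0$ and
\[
  \Omega=\{w>0\},\qquad u=(-\log w)^{1/3}\ge1\quad\text{in }\Omega .
\]
Then $\Omega_0=A$ and $u(\cdot,0)=u_0$.

\smallskip
\emph{Continuity at $t=0$.}
Let $\eps>0$. As $w_0$ is bounded and uniformly continuous, there is a
$K$ with $|w_0(x)-w_0(y)|\le\eps+K|x-y|^2$ for all $x,y$. Apply Lemma
\ref{paraboloid} to $w^{(k)}$ with $s=0$ and
$c=w_0(y)\pm(\eps+\delta_k)$. In the limit,
\[
  |w(y,t)-w_0(y)|\le\eps+(2NK+5)t .
\]
So $w$ is continuous on $\R^N\times[0,\infty)$. Hence $\Omega$ is
relatively open and $u$ is continuous.

\smallskip
\emph{Maximality.}
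Let $\eps,T>0$ and $K=\frac\eps{2NT}$. Choose $R$ such that $w_0\le\eps$
outside $B_R(0)$. If $|y|\ge R+K^{-1/2}$, then
$w_0(x)\le\eps+K|x-y|^2$ for all $x$. Lemma \ref{paraboloid}\,(i) with
$s=0$ and $c=\eps+\delta_k$ gives, in the limit, $w(y,t)\le2\eps$ for
these $y$ and all $t\le T$. Thus the closed set
$\{w\ge3\eps,\ t\le T\}$ is bounded. Every set $\{u\le a,\ t\le T\}$ is
of this form and is therefore compact.

\smallskip
\emph{The equation.}
On a compact cylinder in $\Omega\cap\{t>0\}$, the function $w$ has a
positive lower bound, so $u^{(k)}\to u$ uniformly there. By
\eqref{grad eq}, the gradients $Du^{(k)}$ are uniformly bounded on this
cylinder. By Theorem \ref{interior}, the convergence is smooth in its
interior. Hence $u$ is a smooth solution of \eqref{mcf} in
$\Omega\cap\{t>0\}$.
\end{proof}

In view of Remark \ref{extension}, this also proves Theorem
\ref{intro exist}.

\section{The level set flow and singularity resolving solutions}
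\label{sec level}

Let $(\Omega,u)$ be any singularity resolving solution and put
$A=\Omega_0$. Consider the truncated signed distance function
\[
  v_0=\min\{1,\dist(\cdot,A)\}-\min\{1,\dist(\cdot,\R^N\setminus A)\},
\]
where $\dist(\cdot,\emptyset)=\infty$. It is Lipschitz, $|v_0|\le1$ and
$A=\{v_0<0\}$. Let $v$ be the solution of the level set equation
\eqref{lsf} in $\R^N$ with initial value $v_0$, and set
\[
  \D_t=\{v(\cdot,t)<0\},\qquad \D_t^+=\{v(\cdot,t)\le0\}.
\]
The flow \emph{does not fatten} if $\D_t^+\setminus\D_t$ has Lebesgue
measure zero for all $t$. The \emph{measure theoretic boundary}
$\partial^\mu E$ of a set $E$ consists of the points $x$ with
$0<|E\cap B_r(x)|<|B_r(x)|$ for all $r>0$.

\begin{theorem}\label{level}
We have $\D_t\subset\Omega_t\subset\D_t^+$ for all $t\ge0$. If the level
set flow does not fatten, then $|\Omega_t\triangle\D_t|=0$ and
$\partial^\mu\Omega_t=\partial^\mu\D_t$ for all $t\ge0$.
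\end{theorem}

We work with the variables $(x,z)\in\R^N\times\R$. Extend $u$ by
$\infty$, and fix a smooth nondecreasing function $\vartheta$ with
$\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty]$. Define
\[
  W(x,z,t)=\vartheta\big(u(x,t)-z\big),\qquad
  \chi(x,z,t)=\begin{cases}0&\text{if }(x,t)\in\Omega,\\
  1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{visc}
The functions $v$ and $W$ are viscosity solutions of \eqref{lsf} in
$\R^{N+1}$, and $\chi$ is a subsolution.
\end{lemma}

\begin{proof}
If a test function $\phi(x,z,t)$ touches $v(x,t)$ from above, then
$\phi_z=0\le\phi_{zz}$ at the point of contact. So the required
inequality follows from the one for the restriction of $\phi$ to
constant $z$. Contact from below is symmetric.

By Remark \ref{extension}, $W\equiv1$ near every point with
$(x,t)\notin\Omega$. Hence $W$ is continuous, and it is $C^{2;1}$ for
$t>0$. Over $\Omega$, equation \eqref{lsf} for $U=u-z$ is precisely
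\eqref{mcf}. Where $\vartheta'(U)>0$, the function $W$ also solves
\eqref{lsf} classically, because the coefficient matrix annihilates the
term $\vartheta''(U)U_iU_j$ in $W_{ij}$. Where $\vartheta'(U)=0$, we have
$\vartheta''(U)=0$ since $\vartheta'\ge0$, so $\dot W$, $DW$ and $D^2W$
all vanish. In both cases the inequalities for test functions follow.

Finally, the solutions $W(x,z+k,t)$ decrease to $\chi$ as $k\to\infty$.
By Theorem \ref{lsf facts}\,(iii), $\chi$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
At $t=0$ we have $v_0\le W$ and $\chi\le1+v_0$, as one checks separately
for $x\in A$ and $x\notin A$. Lemma \ref{visc} and the comparison
principle give
\[
  v\le W\qquad\text{and}\qquad\chi\le1+v
\]
for all times. If $x\in\Omega_t$, the first inequality with $z=u(x,t)$
shows that $v(x,t)\le0$. If $x\notin\Omega_t$, the second shows that
$v(x,t)\ge0$. This proves the inclusions. The remaining claims hold
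because $\Omega_t\triangle\D_t\subset\D_t^+\setminus\D_t$ and because
null sets do not affect $\partial^\mu$.
\end{proof}

\appendix
\section{Definitions and known results}\label{known}

The existence proof uses two classical facts about \eqref{mcf}. The
first is \cite[Theorem 4.1]{ES}, after multiplying the unknown by a
constant; see also \cite{EH89}.

\begin{theorem}[Smooth bounded data]\label{bounded}
If $f\in C^\infty(\R^N)$ is constant outside a compact set, then
\eqref{mcf} has a bounded solution $u\in C^\infty(\R^N\times[0,\infty))$
with $u(\cdot,0)=f$.
\end{theorem}

The second is interior regularity for uniformly parabolic quasilinear
equations \cite[Chapter VI]{LSU}. For \eqref{mcf} it is also proved in
\cite[Section 3]{EH91}.

\begin{theorem}[Interior regularity]\label{interior}
Let $u$ be a smooth solution of \eqref{mcf} in a cylinder
$Q=B_r(x_0)\times(t_1,t_2)$, with $|u|+|Du|\le M$. On each compact set
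$Q'\subset Q$, every derivative of $u$ is bounded by a constant that
depends only on its order, $M$, $Q$ and $Q'$.
\end{theorem}

The level set equation in $\R^m$ is
\begin{equation}\label{lsf}
  \dot V=\left(\delta^{ij}-\frac{V_iV_j}{|DV|^2}\right)V_{ij}.
\end{equation}
An upper semicontinuous function $V$ on $\R^m\times[0,\infty)$ is a
\emph{subsolution} if the following holds. Whenever $\phi$ is smooth and
$V-\phi$ has a local maximum at a point with $t>0$, we have
$\dot\phi\le(\delta^{ij}-\eta^i\eta^j)\phi_{ij}$ at that point for some
unit vector $\eta$, which equals $D\phi/|D\phi|$ if $D\phi\ne0$. A
function $V$ is a \emph{supersolution} if $-V$ is a subsolution, and a
\emph{viscosity solution} if it is both.

\begin{theorem}\label{lsf facts}
Let $h\colon\R^m\to\R$ be bounded and uniformly continuous.
\begin{enumerate}[(i)]
\item {\rm(Existence \cite[Theorem 4.3.5]{Giga})} There is a unique
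  bounded continuous viscosity solution of \eqref{lsf} with initial
  value $h$.
\item {\rm(Comparison \cite[Theorem 2.1]{GGIS})} If $V$ is a bounded
  subsolution, $V'$ is a bounded supersolution and
  $V(\cdot,0)\le h\le V'(\cdot,0)$, then $V\le V'$.
\item {\rm(Stability \cite[Chapter 2]{Giga})} The pointwise limit of a
  uniformly bounded decreasing sequence of continuous subsolutions is a
  subsolution.
\end{enumerate}
\end{theorem}

\end{document}
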